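\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathscr M}
\newcommand{\En}{\mathscr E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\one}{\mathbf 1}

\title{Classification of optimal discrete Hardy-Rellich weights and sharp remainder terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all weights in the discrete $\ell^p$ Hardy-Rellich inequality of order $s$ on the half-line, for any real $s>0$ and any $p>1$. If $s+p>2$, in particular for every integer order, criticality and optimality are decided by the divergence of two explicit series, with no regularity assumption. The range $s+p>2$ is sharp for this test. As applications, we give an explicit optimal weight for every pair $(s,p)$, and we improve the inequalities of Huang and Ye by iterated logarithmic terms with best constants.
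\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$ and $q=\frac p{p-1}$. The inequality of Hardy and Landau,
$$\sum_{n\ge1}|u_n-u_{n-1}|^p\ge\frac1{q^p}\sum_{n\ge1}\frac{|u_n|^p}{n^p},\qquad u_0=0,$$
is a century old, while the systematic study of its higher order versions is recent. Write $\nabla u_n=u_n-u_{n-1}$, $\dv u_n=u_{n+1}-u_n$, $\Delta=-\dv\nabla$, and $\Delta^{\ell/2}=\nabla\Delta^{(\ell-1)/2}$ for odd $\ell$. Huang and Ye \cite[Theorem 1.1]{HY} proved that, for finitely supported $u$ with $u_0=\dots=u_{\ell-1}=0$,
\begin{equation}\label{HY}
\sum_{2n\ge\ell}|\Delta^{\frac\ell2}u_n|^2\ge\Big[\frac{(2\ell)!}{4^\ell\ell!}\Big]^2\sum_{n\ge\ell}\frac{u_n^2}{n^{2\ell}},
\end{equation}
and that the constant is sharp. In \cite[section 7.2]{HY} they asked, for $\ell=2$, how large the next term of the weight can be, and which sequences $g$ make $\Delta^\ell g/g$ an optimal weight.

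\medskip
We treat all real orders $s>0$ at once. Sequences are indexed by $\N^*=\{1,2,\dots\}$ and extended by zero to $n\le0$, and $C_c$ denotes the finitely supported ones. Put
$$\nabla^su_n=\sum_{j\ge0}(-1)^j\binom sju_{n-j}.$$
A sequence $\rho\ge0$ is a \emph{Hardy weight} (of order $s$ and exponent $p$) if
\begin{equation}\label{H}
\sum_{n\ge1}|\nabla^su_n|^p\ge\sum_{n\ge1}\rho_n|u_n|^p,\qquad\forall\;u\in C_c.
\end{equation}
For $p=2$, the left side is the quadratic form of $\Delta^s$ on $\ell^2(\mathbb Z)$. If moreover $s=\ell$, it is the left side of \eqref{HY} after a shift of the index by $\ell-1$. Following \cite{KPP,SW1,SW3}, a Hardy weight is called \emph{critical} if no other Hardy weight dominates it pointwise. It is called \emph{optimal} if it is critical and has two more properties:
\begin{itemize}
\item it is not attained, i.e.\ no sequence $u\not\equiv0$ makes the two sides of \eqref{H} finite and equal;
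\item it is optimal near infinity, i.e.\ for any $M$ and $\varepsilon>0$, some $u\in C_c$ vanishing for $n<M$ violates \eqref{H} with $(1+\varepsilon)\rho$ in place of $\rho$.
\end{itemize}

For $s=1$, weights improving the classical one were found by Keller-Pinchover-Pogorzelski \cite{KPP} and Fischer-Keller-Pogorzelski \cite{FKP}. An improved Rellich weight is due to Gerhat-Krej\v{c}i\v{r}\'\i k-\v{S}tampach \cite{GKS}. The strongest results so far are those of \v{S}tampach and Waclawek. They extended \eqref{HY} to $\ell^p$ in \cite{SW2}, and they constructed optimal weights for integer $s$ and $p=2$ in \cite{SW1}, for integer $s$ and all $p$ in \cite{SW3}, and for real $s$ and $p=2$ in \cite{SW4}. These papers give sufficient conditions on a generating sequence $g$. In \cite{SW1,SW3}, criticality is obtained when $g$ has an asymptotic expansion with $2\ell+1$ terms in powers of $n$.

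\medskip
Our main purpose is to give necessary and sufficient conditions. Let $k_j=\frac{\Gamma(j+s)}{\Gamma(s)j!}$ be the Taylor coefficients of $(1-z)^{-s}$. The inverse of $\nabla^s$ and its transpose are
$$(If)_n=\sum_{m=1}^nk_{n-m}f_m,\qquad(I^*\mu)_m=\sum_{n\ge m}k_{n-m}\mu_n.$$
Let $\M$ be the set of sequences $\mu\ge0$, $\mu\not\equiv0$, with $\sum n^{s-1}\mu_n<\infty$. To $\mu\in\M$ we associate
\begin{equation}\label{param}
h=h^\mu=(I^*\mu)^{q-1},\qquad g=g^\mu=Ih,\qquad\rho^\mu=\frac{\mu}{g^{p-1}}.
\end{equation}
Note that $h_1>0$, hence $g>0$ on $\N^*$.

\begin{thm}\label{main}
Let $s>0$ and $p>1$.
\begin{enumerate}
\item[(i)] A sequence $\rho\ge0$ is a Hardy weight if and only if $\rho\le\rho^\mu$ for some $\mu\in\M$. Every critical weight equals $\rho^\mu$ for some $\mu\in\M$, which is unique up to a positive factor.
\item[(ii)] $\rho^\mu$ is optimal if and only if it is critical and $\sum h_n^p=\infty$.
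\item[(iii)] If $s+p>2$, then $\rho^\mu$ is critical if and only if
\begin{equation}\label{test}
\sum_{n\ge1}\frac{n^{sp-2}}{g_n^p}=\infty.
\end{equation}
\item[(iv)] If $s+p\le2$, then \eqref{test} is still sufficient for criticality, but it is not necessary.
\end{enumerate}
\end{thm}

The condition $s+p>2$ holds whenever $s\ge1$ or $p\ge2$, so (iii) covers all the cases considered in the papers above. For all $(s,p)$, Proposition \ref{crit} below characterizes criticality by the recurrence of an explicit graph. For integer orders, we obtain the complete list of the sequences $g$ asked for in \cite{HY}.

\begin{cor}\label{integer}
Let $s=\ell\in\N^*$ and $p>1$. The optimal weights are exactly the sequences
$$\rho=\frac{(-\dv)^\ell\big[(\nabla^\ell g)^{p-1}\big]}{g^{p-1}}\qquad\Big(\text{i.e. }\rho=\frac{\Delta^\ell g}g\text{ if }p=2\Big),$$
where $g$ is positive on $\N^*$, $0\le\nabla^\ell g_n\to0$, $\rho\ge0$, and
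$$\sum_{n\ge1}\frac1n\Big(\frac{g_n}{n^{\ell-1/p}}\Big)^p=\sum_{n\ge1}\frac1n\Big(\frac{g_n}{n^{\ell-1/p}}\Big)^{-p}=\infty.$$
\end{cor}

Next we give an explicit optimal weight for each pair $(s,p)$. Set
$$\gamma=\frac{\Gamma(s+\frac1q)}{\Gamma(\frac1q)},\qquad w_n=\Big[\frac{\gamma\,\Gamma(n)}{\Gamma(n+s)}\Big]^p=\frac{\gamma^p}{n^{sp}}\big[1+O(n^{-1})\big].$$
That $w$ is a Hardy weight is a restatement of the classical bound for Ces\`aro means on $\ell^p$, see \cite{Ha}. For $s=\ell$ and $p=2$, this bound implies \eqref{HY}.

\begin{thm}\label{explicit}
For any $s>0$ and $p>1$, the sequence
$$\rho^0_n=\Big[\frac{\gamma\,\Gamma(n)}{\Gamma(n+s-\frac1p)}\Big]^{p-1}\sum_{j\ge0}(-1)^j\binom sj\Big[\frac{\Gamma(n+j-\frac1p)}{\Gamma(n+j)}\Big]^{p-1}$$
is an optimal weight, and $\rho^0_n>w_n$ for all $n\ge1$.
\end{thm}

This is the weight of \cite{SW3} when $s$ is an integer, and that of \cite{SW4} when $p=2$. The remaining cases appear to be new.

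\medskip
A critical weight cannot be increased everywhere, but it may be beaten at infinity. The explicit weights in the main theorems of \cite{SW1,SW3,SW4} exceed $\gamma^pn^{-sp}$ by a relative amount $O(1/n)$. We show that the best possible gain is much larger. Let $P_1(t)=t$, $P_2(t)=t\ln t$, $P_3(t)=t\ln t\,\ln\ln t$, and so on, and put
$$\Theta_N(t)=\sum_{j=1}^N\frac1{P_j(t)^2},\qquad\kappa=\frac1{2q}\sum_{j\ge0}\Big[\frac1{(j+\frac1q)^2}-\frac1{(j+s+\frac1q)^2}\Big].$$

\begin{thm}\label{log}
Let $s>0$, $p>1$ and $N\ge1$. There is $L=L(s,p,N)$ such that
\begin{equation}\label{logineq}
\sum_{n\ge1}|\nabla^su_n|^p\ge\sum_{n\ge1}w_n\big[1+\kappa\,\Theta_N(L+\ln n)\big]|u_n|^p,\qquad\forall\;u\in C_c.
\end{equation}
This weight is dominated by an optimal weight of the form $\gamma^pn^{-sp}[1+\kappa\Theta_N(\ln n)+O(\ln^{-3}n)]$. Conversely, if $\varepsilon>0$, no Hardy weight satisfies
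\begin{equation}\label{toobig}
\rho_n\ge\frac{\gamma^p}{n^{sp}}\Big[1+\kappa\,\Theta_N(\ln n)+\frac{\varepsilon}{P_N(\ln n)^2}\Big]\quad\text{for all large }n.
\end{equation}
\end{thm}

In particular, \eqref{HY} improves to
$$\sum_{2n\ge\ell}|\Delta^{\frac\ell2}u_n|^2\ge\Big[\frac{(2\ell)!}{4^\ell\ell!}\Big]^2\sum_{n\ge\ell}\Big[1+\frac{\kappa_\ell}{(L+\ln n)^2}\Big]\frac{u_n^2}{n^{2\ell}},\qquad\kappa_\ell=\sum_{j=1}^\ell\frac1{(2j-1)^2},$$
and $\kappa_\ell$ cannot be increased, whatever $L$ is. For $\ell=2$, the term following $\frac9{16}n^{-4}$ was $\frac{15}{16}n^{-5}$ in \cite{HY}, $\frac32n^{-5}$ in \cite{SW1} and $\frac{27}{16}n^{-5}$ in \cite{SW3}. The sharp one is $\frac58n^{-4}\ln^{-2}n$. Remainders of this shape are known in the continuum for integer orders \cite{B,GLMP}, and they occur in Kneser type criteria for Jacobi operators \cite{LT}.

\medskip
The proofs in \cite{HY,SW1,SW3,SW4} reach higher orders by iterating a first order inequality. We start instead from a single identity. Let $\E_n$ be the mean with respect to the probability $k_{n-m}h_m/g_n$ on $\{1\le m\le n\}$. If $\nabla^su=h\phi\in\ell^p$ with $\phi\ge0$, then
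\begin{equation}\label{gap}
\sum_{n\ge1}|\nabla^su_n|^p-\sum_{n\ge1}\rho^\mu_n|u_n|^p=\sum_{n\ge1}\mu_ng_n\big[\E_n(\phi^p)-(\E_n\phi)^p\big].
\end{equation}
Indeed, $\sum_n\mu_ng_n\E_n(\phi^p)=\sum_mh_m\phi_m^p(I^*\mu)_m=\sum_m(h_m\phi_m)^p$, while $u_n=g_n\E_n\phi$. The bracket in \eqref{gap} is comparable to the variance of $\phi^{p/2}$. Thus criticality becomes a \emph{linear} question for every $p$, and it can be settled by a dyadic analysis.

\medskip
Several ingredients are known. The nonnegativity of \eqref{gap} is Schur's test, and the first assertion of Theorem \ref{main}(i) is a form of this test and its converse, see \cite{HS}. Null sequences are a standard tool of criticality theory \cite{KPP2,Fi}. The comparison \eqref{breg} below is well known from Sobolev-Bregman forms, see e.g.\ \cite{BJLP}. For $s=1$, $p=2$, condition \eqref{test} is the classical test for recessive solutions, and related first order tests for $p\ne2$ are studied in \cite{DF}.

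\medskip
Theorem \ref{main} is proved in sections 2 and 3, Theorem \ref{explicit} in section 4, and Theorem \ref{log} in section 5. Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ depend only on $s$ and $p$. We often use $k_j\asymp(j+1)^{s-1}$, and hence
\begin{equation}\label{far}
k_{n-m}\asymp n^{s-1}\qquad\text{if }1\le m\le n/2.
\end{equation}

\section{Hardy weights and recurrence}

For $\rho\ge0$ and $f\in\ell^p$, let $Q_\rho(f)=\sum|f_n|^p-\sum\rho_n|(If)_n|^p$.

\begin{lem}\label{dense}
Any $f\in\ell^p$ vanishing for $n<M$ is an $\ell^p$ limit of sequences $\nabla^su$, with $u\in C_c$ vanishing for $n<M$. Moreover, $\rho$ is a Hardy weight if and only if $Q_\rho\ge0$ on $\ell^p$, and it suffices to check this for $0\le f\in C_c$.
\end{lem}

\begin{proof}
By translation we may take $M=1$. For every $t>0$ the coefficients of $(1-z)^t$ are summable, so $\nabla^t$ is bounded on $\ell^p$. If $\psi\in\ell^q$ annihilates $\nabla^sC_c$, it annihilates $\nabla^s\ell^p$, which contains $\nabla^\ell C_c$ for any integer $\ell>s$. Then $\dv^\ell\psi=0$. So $\psi$ is a polynomial, hence zero, and density follows from the Hahn-Banach theorem.

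Convergence of $f$ in $\ell^p$ implies pointwise convergence of $If$. By Fatou's lemma, \eqref{H} is thus equivalent to $Q_\rho\ge0$ on $\ell^p$. The last claim follows from $|If|\le I|f|$ and monotone convergence.
\end{proof}

Fix $\mu\in\M$ and write $Q=Q_{\rho^\mu}$. Let $S=\{m:h_m>0\}$. This is the set of $m$ such that $\mu_n>0$ for some $n\ge m$. Define
$$c_{mn}=h_mk_{n-m}\mu_n\quad(m\le n),\qquad\En(\Phi)=\inf_W\sum_{m\le n}c_{mn}(\Phi_m-W_n)^2=\sum_n\mu_ng_n\Var_n\Phi,$$
where $W$ runs over real sequences and $\Var_n$ is the variance associated with $\E_n$. Equivalently,
$$\En(\Phi)=\frac12\sum_{m,m'\in S}J(m,m')(\Phi_m-\Phi_{m'})^2,\qquad J(m,m')=h_mh_{m'}\sum_{n\ge m,m'}k_{n-m}k_{n-m'}\frac{\mu_n}{g_n}.$$
Thus $\En^{1/2}$ is a seminorm on $C_c$. Since $J(1,m)>0$ for $m\in S$, there are constants $C_{m,\mu}$ with
\begin{equation}\label{conn}
(\Phi_m-\Phi_1)^2\le C_{m,\mu}\,\En(\Phi),\qquad m\in S.
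\end{equation}

\begin{prop}\label{gsr}
Let $0\le f\in\ell^p$, and let $\Phi=(f/h)^{p/2}$ on $S$ and $\Phi=0$ elsewhere. Then
$$Q(f)\asymp\En(\Phi)+\sum_{m\notin S}f_m^p.$$
In particular, $\rho^\mu$ is a Hardy weight.
\end{prop}

\begin{proof}
The set $S$ is an initial segment of $\N^*$ containing the support of $\rho^\mu$. Therefore $Q(f)=Q(f\one_S)+\sum_{m\notin S}f_m^p$, and we may assume $f=h\phi$ with $\phi=\Phi^{2/p}$. For $x,y\ge0$ we have
\begin{equation}\label{breg}
D(x,y):=x^p-y^p-py^{p-1}(x-y)\asymp(x^{p/2}-y^{p/2})^2.
\end{equation}
Indeed, the two sides agree for $y=0$. By homogeneity it remains to take $y=1$. The quotient is then continuous and positive for $x\ne1$, and tends to $2/q$ as $x\to1$ and to $1$ as $x\to\infty$. Now
$$\E_nD(\phi,y)=\E_n(\phi^p)-(\E_n\phi)^p+D(\E_n\phi,y).$$
Minimizing over $y\ge0$ and using \eqref{breg}, we get $\E_n(\phi^p)-(\E_n\phi)^p\asymp\Var_n\Phi$. We conclude by \eqref{gap} and Lemma \ref{dense}.
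\end{proof}

Let $\capa(\mu)=\inf\{\En(\Phi):0\le\Phi\in C_c,\ \Phi_1=1\}$. The equality $\capa(\mu)=0$ means that the weighted graph $(S,J)$ is recurrent.

\begin{prop}\label{crit}
For any $s>0$ and $p>1$, $\rho^\mu$ is critical if and only if $\capa(\mu)=0$. In that case there are $0\le f^j\in C_c$, supported in $S$, such that $f^j\to h$ pointwise, $Q(f^j)\to0$, and
\begin{equation}\label{cut}
\sup_jQ\big(f^j\one_{[M,\infty)}\big)<\infty\qquad\text{for every }M.
\end{equation}
\end{prop}

\begin{proof}
If $\capa(\mu)>0$, Proposition \ref{gsr} gives $Q(f)\gtrsim\capa(\mu)(f_1/h_1)^p$ for $0\le f\in C_c$. As $(If)_1=f_1$, the weight $\rho^\mu$ can be increased at $n=1$.

If $\capa(\mu)=0$, take admissible $\Phi^j$ with $\En(\Phi^j)\to0$ and put $f^j=h(\Phi^j)^{2/p}$. Then $Q(f^j)\to0$, and $f^j\to h$ by \eqref{conn}. For a Hardy weight $\rho\ge\rho^\mu$, Fatou's lemma yields
$$\sum(\rho_n-\rho^\mu_n)g_n^p\le\liminf Q(f^j)=0,$$
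so $\rho=\rho^\mu$. Finally, the choice $W=0$ shows that $\En(\Phi^j\one_{[1,M)})\le\sum_{m<M}h_m^p(\Phi^j_m)^2$, which is bounded in $j$. Hence $\En(\Phi^j\one_{[M,\infty)})$ is bounded, and \eqref{cut} follows.
\end{proof}

\begin{lem}\label{super}
Let $\rho\ge0$, $\rho\not\equiv0$, and let $f\ge0$ with $f_1>0$. If $\mu=\rho\,(If)^{p-1}$ satisfies $I^*\mu\le f^{p-1}$, then $\mu\in\M$ and $\rho\le\rho^\mu$.
\end{lem}

\begin{proof}
We have $If>0$ and $(I^*\mu)_1<\infty$, so $\mu\in\M$. Moreover $h^\mu\le f$, hence $g^\mu\le If$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Each $\rho^\mu$ is a nonzero Hardy weight, so it suffices to consider a Hardy weight $\rho\not\equiv0$. For large $N$, let $\lambda_N\in(0,1]$ be the maximum of $\sum_{n\le N}\rho_n|(If)_n|^p$ on the unit sphere of $\ell^p(\{1,\dots,N\})$. It is reached at some $f^N\ge0$, which satisfies
$$\sum_{n=m}^Nk_{n-m}\rho_n(If^N)_n^{p-1}=\lambda_N(f^N_m)^{p-1},\qquad1\le m\le N.$$
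For $m=1$ the left side is positive, so we may renormalize to have $f^N_1=1$. Comparing the equations at $m$ and at $1$, we find $(f_m^N)^{p-1}\le\sup_{n\ge m}k_{n-m}/k_{n-1}<\infty$. Along a subsequence, $f^N$ converges pointwise to some $f\ge0$ with $f_1=1$. By Fatou's lemma, Lemma \ref{super} applies to $f$. Thus $\rho\le\rho^\mu$ for some $\mu\in\M$, with equality if $\rho$ is critical.

Suppose that $\rho^\mu=\rho^{\mu'}$ is critical. Then $\mu$ and $\mu'$ have the same support, hence the same set $S$. Apply Proposition \ref{gsr} and \eqref{conn} for $\mu'$ to the sequence $f^j\to h^\mu$ of Proposition \ref{crit}. This shows that $h^\mu/h^{\mu'}$ is constant on $S$. So $g^\mu$ and $g^{\mu'}$ are proportional, and so are $\mu$ and $\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
If $h\in\ell^p$, then $u=g$ gives equality by \eqref{gap}. Conversely, if $Q(f)=0$ for some $0\ne f\in\ell^p$, then $Q(|f|)=0$. By Proposition \ref{gsr} and \eqref{conn}, $|f|$ is a multiple of $h$, so $h\in\ell^p$. Hence $\rho^\mu$ is attained exactly when $h\in\ell^p$.

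Let now $\rho^\mu$ be critical and $h\notin\ell^p$. The sequences $\tilde f^j=f^j\one_{[M,\infty)}$ satisfy $\|\tilde f^j\|_p\to\infty$ by Fatou's lemma, while $Q(\tilde f^j)$ stays bounded. For large $j$ we get $\|\tilde f^j\|_p^p<(1+\varepsilon)\sum\rho_n^\mu(I\tilde f^j)_n^p$. By Lemma \ref{dense} and Fatou's lemma, the same strict inequality holds for some $\nabla^su$, with $u\in C_c$ vanishing for $n<M$. So $\rho^\mu$ is optimal near infinity.
\end{proof}

\section{The series test for criticality}

Fix $\mu\in\M$. For $j\ge0$, let $B_j=\{2^j\le n<2^{j+1}\}$ and
$$G_j=\sum_{m<2^{j+1}}h_m,\qquad\Psi_j=\sum_{n\ge2^j}n^{s-1}\mu_n,\qquad a_j=\frac{2^{j(p-1)}}{G_j^p}.$$

\begin{lem}\label{dyadic}
Condition \eqref{test} is equivalent to $\sum a_j=\infty$. Moreover, for $j\ge1$,
\begin{align}
2^j\Psi_j^{q-1}&\lesssim G_{j-1},\label{low}\\
G_j-G_{j-1}&\lesssim2^j\Psi_j^{q-1}\qquad\text{if }s+p>2.\label{up}
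\end{align}
\end{lem}

\begin{proof}
By \eqref{far}, $g_n\gtrsim2^{j(s-1)}G_j$ on $B_{j+2}$, so $\sum_{B_{j+2}}n^{sp-2}g_n^{-p}\lesssim a_j$. On the other hand,
$$\sum_{n\in B_j}g_n\le G_j\sum_{i<2^{j+1}}k_i\lesssim2^{js}G_j,$$
and the convexity of $x^{-p}$ gives $\sum_{B_j}n^{sp-2}g_n^{-p}\gtrsim a_j$. This proves the first claim. For $m\le2^{j-1}$, \eqref{far} gives $h_m^{p-1}\gtrsim\Psi_j$, whence \eqref{low}.

Let $r=\max(1,q-1)$. If $s+p>2$, then $(s-1)r>-1$. Therefore
$$2^{-j}\sum_{m\in B_j,\;m\le n}k_{n-m}^r\lesssim n^{(s-1)r}\qquad\text{for all }n\ge2^j.$$
This follows from \eqref{far} if $n\ge2^{j+2}$, and from $\sum_{i<2^{j+2}}k_i^r\lesssim2^{j(1+(s-1)r)}$ otherwise. By the inequalities of H\"older and Minkowski,
$$\Big(2^{-j}\sum_{m\in B_j}h_m\Big)^{p-1}\le\Big(2^{-j}\sum_{m\in B_j}(I^*\mu)_m^r\Big)^{1/r}\lesssim\sum_{n\ge2^j}n^{s-1}\mu_n,$$
which is \eqref{up}.
\end{proof}

\subsection{Sufficiency, for all $s$ and $p$}
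We first show that for any positive numbers $x_1,\dots,x_K$ with sum $A$,
\begin{equation}\label{capup}
\capa(\mu)\lesssim\frac1{A^2}\sum_{1\le i\le j\le K}x_ix_jG_i\Psi_j.
\end{equation}
Let $\eta_j$ be the continuous function equal to $1$ on $[1,2^j]$, affine on $[2^j,2^{j+1}]$ and zero afterwards. For $m\le n$, the number $d_j=\eta_j(m)-\eta_j(n)$ lies in $[0,1]$ and vanishes unless $m<2^{j+1}$ and $n>2^j$.

We claim that $k_{n-m}d_j\lesssim n^{s-1}$. This is \eqref{far} if $m\le n/2$. If $m>n/2$ and $d_j\ne0$, then $n<2^{j+2}$, so $d_j\le4(n-m)/n$, and $(n-m)k_{n-m}\lesssim n^s$ gives the claim. Consequently, for $i\le j$,
$$\sum_{m\le n}c_{mn}d_id_j\lesssim\sum_{m<2^{i+1}}h_m\sum_{n>2^j}n^{s-1}\mu_n\le G_i\Psi_j.$$
Taking $\Phi=W=A^{-1}\sum x_j\eta_j$, we obtain \eqref{capup}.

Now choose $x_j=a_j$. We have $G_i=2^{i/q}a_i^{-1/p}$, and \eqref{low} gives $\Psi_j\lesssim2^{-j(p-1)}G_j^{p-1}=2^{-j/q}a_j^{-1/q}$. So
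$$a_ia_jG_i\Psi_j\lesssim2^{-(j-i)/q}a_i^{1/q}a_j^{1/p}\le2^{-(j-i)/q}(a_i+a_j).$$
Hence $\capa(\mu)\lesssim(a_1+\dots+a_K)^{-1}$ for every $K$. If \eqref{test} holds, then $\rho^\mu$ is critical by Lemma \ref{dyadic} and Proposition \ref{crit}.

\subsection{Necessity, for $s+p>2$}
Assume $\sum a_j<\infty$, so that $G_j\to\infty$. By \eqref{low} and \eqref{up}, $G_j\lesssim G_{j-1}$. Let $i_0=0$, let $i_{t+1}$ be the first index $i$ with $G_i\ge2G_{i_t}$, and put $T_t=G_{i_t}$. Then $2T_t\le T_{t+1}\lesssim T_t$. Summing \eqref{up} over $i_t<j\le i_{t+1}$ and using that $\Psi_j$ is nonincreasing, we get $T_{t+1}\lesssim2^{i_{t+1}}\Psi_{i_t+1}^{q-1}$. In other words,
\begin{equation}\label{psilow}
\Psi_{i_t+1}\gtrsim\frac1{a_{i_{t+1}}T_{t+1}}.
\end{equation}

The sets $D_0=\{1\}$ and $D_t=\{2^{i_{t-1}+1}\le m<2^{i_t+1}\}$, $t\ge1$, are disjoint, and $\sum_{D_t}h_m\ge T_t/2$. Let $\Phi\in C_c$ with $\Phi_1=1$, let $W$ be arbitrary, and let $\phi_t$ be the mean of $\Phi$ over $D_t$ with weights $h_m$. If $m\in D_t\cup D_{t+1}$ and $n\ge2^{i_{t+2}+1}$, then $m\le n/2$, so $c_{mn}\gtrsim h_mn^{s-1}\mu_n$. By Jensen's inequality and \eqref{psilow},
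\begin{align*}
\sum_{m\in D_t\cup D_{t+1}}\sum_{n\ge m}c_{mn}(\Phi_m-W_n)^2&\gtrsim T_t\sum_{n\ge2^{i_{t+2}+1}}n^{s-1}\mu_n\big[(\phi_t-W_n)^2+(\phi_{t+1}-W_n)^2\big]\\
&\gtrsim T_t\,\Psi_{i_{t+2}+1}(\phi_t-\phi_{t+1})^2\gtrsim\frac{(\phi_t-\phi_{t+1})^2}{a_{i_{t+3}}}.
\end{align*}
When we sum over $t$, each $m$ is counted at most twice. Since $\phi_0=1$ and $\phi_t=0$ for large $t$, the Cauchy-Schwarz inequality yields
$$1=\Big(\sum_t(\phi_t-\phi_{t+1})\Big)^2\lesssim\En(\Phi)\sum_ja_j.$$
So $\capa(\mu)>0$ and $\rho^\mu$ is not critical. Theorem \ref{main}(iii) is proved.\qed

\subsection{A counterexample, for $s+p\le2$}
Here $s<1$. Let $\delta=(1-s)/p$, and take $\mu_n=n^{(1-s)/q}$ if $n$ is a power of $2$, and $\mu_n=0$ otherwise. Then $\mu\in\M$ and $\Psi_j\asymp2^{-j\delta}$. For $j\ge1$ and $2^{j-1}<m\le2^j$, the terms $n>2^j$ of $(I^*\mu)_m$ contribute
$$O(\Psi_{j+1})\lesssim2^{j(s-1)}\mu_{2^j}\lesssim k_{2^j-m}\mu_{2^j}.$$
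Hence $h_m\asymp2^{j\delta}(2^j-m+1)^{-(1-s)/(p-1)}$. It follows that $G_j\asymp2^{j\delta}e_j$, where $e_j=j$ if $s+p=2$ and $e_j=1$ if $s+p<2$. In both cases $a_j\asymp2^{j(s+p-2)}e_j^{-p}$ is summable, so \eqref{test} fails.

However, $G_i\Psi_j\lesssim i\,2^{-(j-i)\delta}$. With $x_j=1/j$, \eqref{capup} gives $\capa(\mu)\lesssim(\sum_{j\le K}1/j)^{-1}\to0$. Thus $\rho^\mu$ is critical, and the proof of Theorem \ref{main} is complete.\qed

\begin{proof}[Proof of Corollary \ref{integer}]
For $s=\ell$, the operator $I^*$ is the $\ell$-th iterate of the summation $\mu\mapsto\sum_{n\ge m}\mu_n$. If $\mu\in\M$, then $\psi=I^*\mu$ tends to $0$ and $(-\dv)^\ell\psi=\mu$. Conversely, if $\psi\to0$, $\psi\not\equiv0$ and $\mu=(-\dv)^\ell\psi\ge0$, then $\ell$ successive summations give $\psi=I^*\mu$, so $\mu\in\M$. Thus the conditions on $g$ other than the two series say exactly that $g=g^\mu$ and $\rho=\rho^\mu$ for some $\mu\in\M$.

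The second series is \eqref{test}. Since $h$ is nonincreasing here, we have
$$n^\ell h_n\lesssim g_n\lesssim n^{\ell-1}(h_1+\dots+h_n).$$
By the Hardy-Landau inequality, the first series diverges if and only if $h\notin\ell^p$. It remains to apply Theorem \ref{main}.
\end{proof}

\section{Explicit optimal weights of any order}

From now on $b=1/q$ and $\Lambda=\Gamma'/\Gamma$. For $\beta>0$,
\begin{equation}\label{beta}
\begin{split}
\sum_{m=1}^nk_{n-m}\frac{\Gamma(m-1+\beta)}{\Gamma(m)}&=\frac{\Gamma(\beta)}{\Gamma(s+\beta)}\,\frac{\Gamma(n-1+s+\beta)}{\Gamma(n)},\\
\sum_{n\ge m}k_{n-m}\frac{\Gamma(n)}{\Gamma(n+s+\beta)}&=\frac{\Gamma(\beta)}{\Gamma(s+\beta)}\,\frac{\Gamma(m)}{\Gamma(m+\beta)}.
\end{split}
\end{equation}
The first formula expresses $(1-z)^{-s}(1-z)^{-\beta}=(1-z)^{-s-\beta}$. The second follows from the beta integral, because $I^*$ multiplies the sequence $(y^n)$ by $(1-y)^{-s}$ for $0<y<1$. Put
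$$h^0_n=\frac{\Gamma(n-\frac1p)}{\Gamma(n)},\quad g^0_n=\frac{\Gamma(n+s-\frac1p)}{\gamma\,\Gamma(n)},\quad\nu_n=\frac{\gamma\,\Gamma(n)}{\Gamma(n+s+b)},\quad\chi_n=\frac{\Gamma(n)}{\Gamma(n+b)}.$$
Then $Ih^0=g^0$ and $I^*\nu=\chi$. We write $(h_n^0)^{p-1}=\chi_n\omega(n)$, where
$$\omega(x)=\Big[\frac{\Gamma(x-\frac1p)}{\Gamma(x)}\Big]^{p-1}\frac{\Gamma(x+b)}{\Gamma(x)}=1+O(x^{-1}),\qquad x\ge1.$$
As in \cite{SW3}, we use logarithmic complete monotonicity. Gauss' formula $\Lambda(y)-\Lambda(x)=\int_0^\infty\frac{e^{-xt}-e^{-yt}}{1-e^{-t}}dt$ and an integration from $x$ to $\infty$ give
\begin{equation}\label{omega}
\ln\omega(x)=\int_0^\infty e^{-xt}\zeta(t)\,dt,\qquad\zeta(t)=\frac{(p-1)(e^{t/p}-1)-(1-e^{-bt})}{t(1-e^{-t})}\ge\frac{p-1}{2p^2}.
\end{equation}
For the lower bound we used $e^y\ge1+y+y^2/2$ and $1-e^{-y}\le y$ for $y\ge0$. Expanding the exponential, we see that $\omega(x)=\int e^{-xt}d\pi(t)$ for a positive measure $\pi$ on $[0,\infty)$ which charges $(0,\infty)$.

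Next, $R(x)=\Gamma(x)/\Gamma(x+s)$ is log-convex, and $n=\frac1p(n+b)+\frac1q(n-\frac1p)$. Therefore
\begin{equation}\label{wbound}
\frac{\nu_n\omega(n)}{(g_n^0)^{p-1}}=\gamma^pR(n+b)\,R\Big(n-\frac1p\Big)^{p-1}\ge\gamma^pR(n)^p=w_n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{explicit}]
Define
$$\mu_n=\frac1{\Gamma(b)}\int\!\!\int_0^1x^{n-1}(1-x)^{b-1}e^{-nt}(1-xe^{-t})^s\,dx\,d\pi(t).$$
Without the factor $(1-xe^{-t})^s$, this integral equals $\chi_n\omega(n)=(h^0_n)^{p-1}$. So Tonelli's theorem gives $I^*\mu=(h^0)^{p-1}$, that is $\mu\in\M$, $h^\mu=h^0$ and $g^\mu=g^0$. Expanding the same factor in a binomial series, we find $\rho^\mu=\rho^0$.

Since $1-xe^{-t}>1-x$ for $t>0$, we have $\mu_n>\nu_n\omega(n)$, and \eqref{wbound} yields $\rho^0>w$. Finally, $g^0_n\asymp n^{s-1/p}$ and $h^0_n\asymp n^{-1/p}$. Thus \eqref{test} holds and $h^0\notin\ell^p$, so $\rho^0$ is optimal by Theorem \ref{main}.
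\end{proof}

\section{Sharp logarithmic remainders}

We prove Theorem \ref{log} by applying Lemma \ref{super} to a logarithmic perturbation of $h^0$. In this section the constants may also depend on $N$.

\subsection{Two preliminary expansions}
Write $F=P_N$ and $\Theta=\Theta_N$. We work on a half-line $[t_*,\infty)$ where all the factors of $P_N$ are at least $1$. Let $y=F'/F=\sum_{j\le N}1/P_j$. Since $P_j'/P_j=\sum_{i\le j}1/P_i$, we have
\begin{equation}\label{ric}
2y'+y^2=-\Theta.
\end{equation}
Also $0<y\le N/t$, $y'=O(t^{-2})$ and $y''=O(t^{-3})$. For $\theta\in(0,1)$, $t\ge2t_*$ and $t+z\ge t_*$,
\begin{equation}\label{taylor}
\frac{F^\theta(t+z)}{F^\theta(t)}=1+\theta y(t)z+\frac\theta2(y'+\theta y^2)(t)z^2+O\Big(\frac{|z|^3(1+|z|)^N}{t^3}\Big).
\end{equation}
For $z\ge-t/2$ this is Taylor's formula, since $|(F^\theta)'''(x)|\lesssim x^{-3}F^\theta(x)$ and $F(x)\le(1+|z|)^NF(t)$ for $x$ between $t$ and $t+z$. For $z<-t/2$, every term is $O(|z/t|^3)$.

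Given $n$ and $m$ respectively, let $Y\le n$ and $Z\ge m$ be random integers with
$$\mathbb P(Y=i)=\frac{k_{n-i}h_i^0}{g_n^0},\qquad\mathbb P(Z=i)=\frac{k_{i-m}\nu_i}{\chi_m}.$$
For $\xi>-b$, put $\Xi(\xi)=\gamma\,\Gamma(b+\xi)/\Gamma(s+b+\xi)$. By \eqref{beta},
$$\E\frac{\Gamma(Y-1+b+\xi)}{\Gamma(Y-1+b)}=\Xi(\xi)\frac{\Gamma(n-1+s+b+\xi)}{\Gamma(n-1+s+b)},\qquad\E\frac{\Gamma(Z+s+b)}{\Gamma(Z+s+b+\xi)}=\Xi(\xi)\frac{\Gamma(m+b)}{\Gamma(m+b+\xi)}.$$
Taking $\xi=-b/2$, we get $\E(n/Y)^{b/2}\lesssim1$ and $\E(Z/m)^{b/2}\lesssim1$. So each moment of $\ln(n/Y)$ and of $\ln(Z/m)$ is bounded, uniformly in $n$ and $m$.

Let $\lambda_i=\Lambda(i-1+b)$ and $\tau=\Lambda(s+b)-\Lambda(b)$. Note that $(\ln\Xi)'(0)=-\tau$ and $(\ln\Xi)''(0)=\Lambda'(b)-\Lambda'(s+b)=2q\kappa$. Differentiating the two identities twice at $\xi=0$, we obtain
\begin{align*}
\E\lambda_Y&=\Lambda(n-1+s+b)-\tau,&\Var\lambda_Y&=2q\kappa+\Lambda'(n-1+s+b)-\E\Lambda'(Y-1+b),\\
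\E\Lambda(Z+s+b)&=\Lambda(m+b)+\tau,&\Var\Lambda(Z+s+b)&=2q\kappa-\Lambda'(m+b)+\E\Lambda'(Z+s+b).
\end{align*}
For $x\ge b$ we have $\Lambda(x)=\ln x+O(1/x)$ and $\Lambda'(x)=O(1/x)$. Also $\E Y^{-1}\le\E Y^{-b/2}\lesssim n^{-b/2}$. Hence
\begin{align}
\E\lambda_Y&=\ln n-\tau+O(n^{-1}),&\Var\lambda_Y&=2q\kappa+O(n^{-b/2}),\label{momY}\\
\E\ln Z&=\ln m+\tau+O(m^{-1}),&\Var\ln Z&=2q\kappa+O(m^{-1}).\label{momZ}
\end{align}

\subsection{Proof of the inequality}
Let $L$ be large and $t_n=L+\ln n$. In this subsection, all constants are independent of $L$. Define
$$f_n=h_n^0F^{1/p}(L+\lambda_n),\qquad\rho_n=w_n\big[1+\kappa\Theta(t_n+L)\big],\qquad\mu=\rho\,(If)^{p-1},$$
and the decreasing sequence
$$\epsilon_n=\frac1{nt_n}+\frac1{n^{b/2}t_n^2}+\frac1{t_n^3}.$$
We have $(If)_n=g_n^0\,\E F^{1/p}(L+\lambda_Y)$. Apply \eqref{taylor} at $t=L+\E\lambda_Y$ with $z=\lambda_Y-\E\lambda_Y$, which has bounded moments. By \eqref{momY},
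\begin{equation}\label{If}
(If)_n=g_n^0F^{1/p}(t_n-\tau)\Big[1+\frac{q\kappa}p\Big(y'+\frac{y^2}p\Big)(t_n)+O(\epsilon_n)\Big].
\end{equation}
Set $\tilde\omega_n=w_n(g_n^0)^{p-1}/\nu_n$. Then $\tilde\omega_n=1+O(1/n)$, and $\tilde\omega_n\le\omega(n)$ by \eqref{wbound}. Since $(p-1)q=p$, we obtain
$$\mu_n=\nu_n\tilde\omega_nF^b(t_n-\tau)\big[1+U(t_n)+O(\epsilon_n)\big],\qquad U(t)=\kappa\Theta(t+L)+\kappa\Big(y'+\frac{y^2}p\Big)(t).$$
Here $U=O(t^{-2})$ and $U'=O(t^{-3})$.

Let $V=F^b(t_Z-\tau)/F^b(t_m)$. By \eqref{taylor} with $z=\ln(Z/m)-\tau$ and \eqref{momZ},
$$\E V=1+\kappa\Big(y'+\frac{y^2}q\Big)(t_m)+O(\epsilon_m),\qquad\E(V-1)^2=O(t_m^{-2}).$$
As $Z\ge m$, we also have $\tilde\omega_Z=1+O(1/m)$, $\epsilon_Z\le\epsilon_m$ and $U(t_Z)-U(t_m)=O(t_m^{-3}\ln(Z/m))$. The mixed products below therefore have expectation $O(\epsilon_m)$, and
\begin{align*}
\frac{(I^*\mu)_m}{\chi_mF^b(t_m)}&=\E\Big[\tilde\omega_ZV\big(1+U(t_Z)+O(\epsilon_Z)\big)\Big]\\
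&=\E\tilde\omega_Z+(\E V-1)+U(t_m)+O(\epsilon_m)\\
&=\E\tilde\omega_Z-\kappa\big[\Theta(t_m)-\Theta(t_m+L)\big]+O(\epsilon_m),
\end{align*}
where we used \eqref{ric} in the last step. On the other hand, $f_m^{p-1}=\chi_mF^b(t_m)[\omega(m)+O(\epsilon_m)]$. Thus
\begin{equation}\label{slack}
\frac{f_m^{p-1}-(I^*\mu)_m}{\chi_mF^b(t_m)}=\big[\omega(m)-\E\tilde\omega_Z\big]+\kappa\big[\Theta(t_m)-\Theta(t_m+L)\big]+O(\epsilon_m).
\end{equation}

We check that the two brackets absorb the error. By \eqref{omega}, $\omega\ge1$ is decreasing and
$$\omega(m)-\omega(2m)\ge\ln\omega(m)-\ln\omega(2m)\gtrsim1/m.$$
By \eqref{far}, $\mathbb P(Z\ge2m)\gtrsim m^b\sum_{i\ge2m}i^{-1-b}\gtrsim1$. Since $\tilde\omega_Z\le\omega(Z)$, the first bracket is $\gtrsim1/m$. The second is at least $t_m^{-2}-(t_m+L)^{-2}\ge L/(4t_m^3)$, because $L\le t_m$. Finally,
$$\epsilon_m\lesssim L^{-b/2}\Big(\frac1m+\frac L{t_m^3}\Big).$$
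This is clear for the first and last terms of $\epsilon_m$. The middle term is at most $1/(Lm)$ if $m\le L$. If $m>L$, it equals $m^{-b/2}(L+\ln m)t_m^{-3}\lesssim L^{1-b/2}t_m^{-3}$.

Hence, for $L$ large enough, \eqref{slack} is positive for all $m$. By Lemma \ref{super}, $\rho\le\rho^\mu$. This proves \eqref{logineq}, with $2L$ in place of $L$.

\subsection{Optimality and sharpness}
We now fix $L$ and allow constants to depend on it. The right side of \eqref{slack} is then $O(t_m^{-3})$, so $h^\mu_m=f_m[1+O(t_m^{-3})]$. Since $t_n/t_Y\le1+\ln(n/Y)$, we get
$$|(If)_n-g_n^\mu|\lesssim g_n^0F^{1/p}(t_n)\,\E t_Y^{-3}\lesssim t_n^{-3}(If)_n,$$
where the last step also uses \eqref{If}. Consequently,
\begin{equation}\label{asym}
\rho_n^\mu=\rho_n\big[1+O(t_n^{-3})\big]=\frac{\gamma^p}{n^{sp}}\big[1+\kappa\Theta(\ln n)+O(\ln^{-3}n)\big].
\end{equation}
Moreover, for large $n$, $(g_n^\mu)^p\asymp n^{sp-1}F(t_n)$ and $(h_n^\mu)^p\asymp F(t_n)/n$. As
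\begin{equation}\label{bertrand}
\sum_{n\ge1}\frac1{nF(t_n)}=\infty,
\end{equation}
Theorem \ref{main} shows that $\rho^\mu$ is optimal.

Suppose that a Hardy weight $\hat\rho$ satisfies \eqref{toobig}. Since $F(t)^2=o(t^3)$, \eqref{asym} gives $M$ such that $\hat\rho_n-\rho_n^\mu\gtrsim\varepsilon n^{-sp}F(t_n)^{-2}$ for $n\ge M$. Apply $Q_{\hat\rho}\ge0$ to the sequences $f^j\one_{[M,\infty)}$ of Proposition \ref{crit}. By \eqref{cut} and Fatou's lemma,
$$\sum_{n\ge M}(\hat\rho_n-\rho_n^\mu)\big(I(h^\mu\one_{[M,\infty)})\big)_n^p<\infty.$$
But $(I(h^\mu\one_{[M,\infty)}))_n=g_n^\mu-O(n^{s-1})\sim g_n^\mu$, so this contradicts \eqref{bertrand}. Theorem \ref{log} is proved.\qed

\section{Further remarks}

\subsection{} Optimal weights need not be regular. By \eqref{beta}, any sequence $\mu$ lying between two positive multiples of $n^{-s-1/q}$ has $h_n$ comparable to $n^{-1/p}$ and $g_n$ comparable to $n^{s-1/p}$. So $\rho^\mu$ is optimal, however much $\mu$ oscillates. For $s\ge1$, the same bounds on $h$ and $g$ hold if $\mu_n=n^{1/p-s}$ on the powers of $2$ and $\mu_n=0$ elsewhere. This gives optimal weights with lacunary support.

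\subsection{} In the range $s+p\le2$, which contains no integer order, our exact criterion is the recurrence condition of Proposition \ref{crit}. We do not know an explicit series that could replace \eqref{test} there. Also, we have not computed an admissible value of $L$ in Theorem \ref{log}.

\subsection{} For non-integer $s$, our results concern the one-sided difference $\nabla^s$. When $p=2$ this gives the Toeplitz operator of \cite{SW4}. We make no claim about spectral powers of the Dirichlet Laplacian on $\N^*$, or about Gagliardo seminorms with $p\ne2$.

\end{document}
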